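# The Harish-Chandra–Itzykson–Zuber integral is #P-hard for β ≠ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integral of $\exp\operatorname{tr}(XUYU^{-1})$ over the unitary group is given by a determinant. Finding a comparable formula for real symmetric or quaternionic Hermitian matrices is a long-standing problem. We prove that both integrals are #P-hard to evaluate, so no efficiently computable determinantal or Pfaffian formula exists unless $\mathsf{FP}=\#\mathsf P$. More generally, β-spherical integrals, their moments, and Jack polynomials are #P-hard for every fixed efficiently computable $\beta>0$ other than $\beta=2$. The integrals are Calogero wave functions. We program the scattering of these wave functions to count independent sets.

## 1. The problem and the result

Let $X=\operatorname{diag}(x)$ and $Y=\operatorname{diag}(y)$ with $x,y\in\mathbb R^N$. For $\beta=1,2,4$ let $G=O(N),U(N),Sp(N)$ respectively, put $\theta=\beta/2$, and set

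$$I_\theta(x,y)=\int_G e^{\operatorname{Re}\operatorname{tr}(XUYU^{-1})}\,dU.\tag{1}$$

This extends to every $\theta>0$ as the multivariate Bessel function

$$I_\theta(x,y)=\sum_{\mu}\frac{P_\mu(x)\,Q_\mu(y)}{(N\theta)_\mu}.\tag{2}$$

The sum is over partitions with at most $N$ parts. We use the notation of [19]: $P_\mu$ and $Q_\mu$ are the Jack polynomials with parameter $1/\theta$, and $(t)_\mu=\prod_{(i,j)\in\mu}(t+j-1-\theta(i-1))$. For $\theta=1/2$ the $P_\mu$ are the zonal polynomials. Define the moments $m_d$ by

$$I_\theta(x,ty)=\sum_{d\ge0}m_d(x,y)\,t^d/d!.$$

Write $\Delta(x)=\prod_{j<l}(x_l-x_j)$. Harish-Chandra [11] and Itzykson–Zuber [13] proved

$$I_1(x,y)=\Big(\prod_{j<N}j!\Big)\frac{\det(e^{x_jy_l})}{\Delta(x)\Delta(y)}.\tag{3}$$

The problem is whether anything similar holds for $\theta\ne1$. Bergère and Eynard [3] call it "an important challenge in mathematical physics" and note that "a formula as compact and convenient as Harish-Chandra is still missing."

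### Best previous results

*Formulas.* Besides the series (2), there are recursive integral representations [3, 10]. For even $\beta$ there are finite sums over all $N!$ permutations [3, 4].

*Algorithms.* Koev and Edelman [16], building on Demmel and Koev [6], evaluate (2) up to degree $d$ in $Ne^{O(\sqrt d)}$ operations.

*Hardness.* Families of monomial symmetric polynomials, which are the degenerate case $\theta=0$ of Jack polynomials, are VNP-complete [5, 25]. Inversion-weighted permanents of arbitrary matrices are also known to be hard [26, 27].

I know of no earlier hardness result for evaluating $I_\theta$, its moments, or Jack polynomials at any fixed $\theta>0$.

### New results

To *compute* a quantity means to approximate it within $2^{-b}$, where $b$ is an additional input given in unary. A constant is *efficient* if it can be computed in time polynomial in $b$. All rational numbers are efficient. Hardness refers to polynomial-time Turing reductions.

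**Theorem 1.** *Fix an efficient $\theta>0$. If $\theta\neq1$, each of the following problems is #P-hard.*

* **(a)** *Compute $I_\theta(x,y)$ for rational $x,y\in[0,1]^N$, each with distinct entries.*
* **(b)** *Compute $m_d(x,y)$, where $d$ and the positive integer vectors $x,y$ are given in unary.*
* **(c)** *Compute $P_\lambda(x)$, where the partition $\lambda$ and the positive integer vector $x$ are given in unary.*

*If $\theta=1$, all three can be solved in polynomial time.*

The case $\theta=1$ is classical. The hardness statement covers the orthogonal integral, the symplectic integral, and the zonal polynomials.

**Corollary 2.** *Fix an efficient $\theta>0$ with $\theta\ne1$. Suppose that, on the inputs of (a), $I_\theta(x,y)$ is a polynomial-size sum of products of determinants and Pfaffians whose entries can be computed in polynomial time from $(x,y)$. Then $\mathsf{FP}=\#\mathsf P$, and in particular $\mathsf P=\mathsf{NP}$.*

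The entries may depend on all the variables, and scalar prefactors count as $1\times1$ determinants. So the problem has a negative answer under the standard assumption $\mathsf{FP}\neq\#\mathsf P$. The result concerns exact or high-precision evaluation. It does not rule out coarse approximation or large-$N$ asymptotics.

The unitary integral itself becomes hard once it is twisted. For an integer $a\geq 0$, let $\rho_a$ be the Kazhdan–Kostant–Sternberg representation $\operatorname{Sym}^{aN}(\mathbb C^N)\otimes\det^{-a}$ of $U(N)$. Its torus-fixed subspace is spanned by the unit vector $v_0=|a,\dots,a\rangle$. Put

$$\chi_a(U)=\langle v_0,\rho_a(U)v_0\rangle,\qquad K_a(x,y)=\int_{U(N)}\chi_a(U)\,e^{\operatorname{tr}(XUYU^{-1})}\,dU.$$

For example, $\chi_1(U)=\operatorname{per}U/\det U$.

**Corollary 3.** *For every fixed integer $a\ge1$, computing $K_a(x,y)$ for rational $x,y\in[0,1]^N$ is #P-hard.*

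### Method

We rederive the equality of (1) and (2), and the identity behind Corollary 3, by the mechanism of Fehér and Pusztai [9]. Under a polar action, the Laplacian on equivariant functions reduces to a scalar Calogero–Sutherland operator whenever the isotropy group fixes just one line. The coupling comes from a measure factor and a representation term. In our setting these add up to $\theta(\theta-1)$, so all the integrals above are wave functions of one system, which is free only at $\theta=1$ (§3).

We then show that polynomially many moments determine the scattering amplitudes of this system to exponential accuracy (§§4–5). Next we encode a graph in the eigenvalues (§6). Finally, a double eigenvalue of $X$ provides an interaction between two bits whenever $\theta\neq1$ (§7).

## 2. Conventions and cited facts

We write "poly" for a quantity bounded by a polynomial in the input length. Sums and products of polynomially many numbers of size at most $2^{\mathrm{poly}}$ lose only polynomially many bits of precision. So does division by a number of size at least $2^{-\mathrm{poly}}$. We use this without comment.

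The product $u\cdot z$ is bilinear, and $|\cdot|$ is the Euclidean norm. With $s_{jl}$ the transposition of two variables, the Dunkl operators are

$$T_j=\partial_j+\theta\sum_{l\ne j}\frac{1-s_{jl}}{z_j-z_l}.$$

We use the following published facts.

**(F1)** [7, 20] There is an entire function $E$ on $\mathbb C^N\times\mathbb C^N$ with $E(u,0)=1$ and $T_jE(u,\cdot)=u_jE(u,\cdot)$. It satisfies $E(u,z)=E(z,u)=E(wu,wz)$ for $w\in S_N$.

**(F2)** [22] For real $u$, the function $E(u,z)$ is the average of $e^{\xi\cdot z}$ over a probability measure on the convex hull of $S_Nu$.

**(F3)** [2, 20] The series (2) equals $\frac1{N!}\sum_wE(wx,y)$. Up to a scalar, $I_\theta(\cdot,y)$ is the only symmetric entire function $f$ with $p(T)f=p(y)f$ for all symmetric polynomials $p$.

**(F4)** [12] If $p$ is homogeneous of degree $k$, then $p(T)=\frac1{k!}\big(\operatorname{ad}\frac12\sum_jT_j^2\big)^k(p)$, where $p$ acts by multiplication. The same holds for ordinary derivatives. On symmetric functions, $\sum_j T_j^2$ acts as

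$$L_\theta=\sum_j\partial_j^2+2\theta\sum_{j<l}\frac{\partial_j-\partial_l}{z_j-z_l}.$$

**(F5)** [19, (2.3), (3.2)] There are polynomials $P^*_\mu=P_\mu+(\text{lower degree})$ such that

$$\frac{P_\lambda(1+x_1,\dots,1+x_N)}{P_\lambda(1,\dots,1)}=\sum_\mu\frac{P_\mu^*(\lambda)\,Q_\mu(x)}{(N\theta)_\mu}.$$

Also $P_\lambda(1,\dots,1)\ge1$, because $P_\lambda$ is monic with nonnegative coefficients.

**(F6)** [24] Counting the independent sets of a graph, equivalently the solutions of a monotone 2-CNF formula, is #P-hard.

By (F2) and (F3), $|m_d(x,y)|\le(|x||y|)^d$ for real $x,y$.

## 3. Quantum Hamiltonian reduction

The identities in this section are essentially known; see [8, 14, 15]. We derive them together, along with a bound needed for Corollary 3.

**Proposition 4.** *The integral (1) equals the function (2). Moreover, for fixed $a\ge 1$,*

$$K_a(x,y)=c_{N,a}\,\Delta(x)^a\Delta(y)^a\,I_{a+1}(x,y),\qquad |c_{N,a}|\ge2^{-\mathrm{poly}(N)}.$$

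**Proof.** Let $\rho$ be the trivial representation of $G$, with $a=0$, or let $G=U(N)$ and $\rho=\rho_a$. Put $\theta=\beta/2+a$.

Conjugation of Hermitian matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$ is a polar action. The real diagonal matrices form a section, and the orbit density $\delta$ is proportional to $|\Delta(x)|^\beta$. An equivariant function $\Phi$ restricts to the section as $\varphi(x)v_0$.

By [9, Proposition 2.1], the Laplacian acts on $\delta^{1/2}\varphi$ as $\sum_j\partial_j^2$, minus a measure factor, plus a representation term. Put $S(x)=\sum_{j<l}(x_j-x_l)^{-2}$. The measure factor is

$$\delta^{-1/2}\sum_j\partial_j^2\delta^{1/2}=\beta(\beta/2-1)\,S(x).$$

For $\rho_a$, the inertia operator has eigenvalue $(x_j-x_l)^2$ on the generators $(E_{jl}-E_{lj})/\sqrt2$ and $i(E_{jl}+E_{lj})/\sqrt2$. The sum of their squares acts on $v_0$ as $-2a(a+1)$. So the representation term is $-2a(a+1)S(x)$. In all cases the reduced operator is

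$$\sum_j\partial_j^2-2\theta(\theta-1)S(x)=|\Delta|^{\theta}\circ L_\theta\circ|\Delta|^{-\theta}.\tag{4}$$

For $\rho_a$, let $k$ be the least order of vanishing along $x_1=x_2$ of a nonzero $\varphi$ coming from an equivariant polynomial. The Laplacian lowers this order by two unless $k(k+1)=a(a+1)$. Hence $k=a$. Permutation matrices act on $v_0$ by $\operatorname{sgn}^a$. It follows that $\operatorname{res}\Phi:=\varphi/\Delta^a$ is symmetric and entire whenever $\Phi$ is equivariant and entire.

By (4), res intertwines the Laplacian with $L_\theta$. It also commutes with multiplication by symmetric polynomials $p$ in the eigenvalues. By (F4), it therefore intertwines $p(\partial)$ with $p(T)$.

The equivariant function

$$\Phi_y(X)=\int_G e^{\operatorname{Re}\operatorname{tr}(XUYU^{-1})}\rho(U)v_0\,dU$$

satisfies $p(\partial)\Phi_y=p(y)\Phi_y$. By (F3), $\operatorname{res}\Phi_y=c(y)I_\theta(\cdot,y)$. For trivial $\rho$, setting $X=0$ gives $c(y)=1$. For $\rho_a$, the symmetry $K_a(y,x)=\overline{K_a(x,y)}$ gives $c(y)=c_{N,a}\Delta(y)^a$.

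To bound the constant, take $x=(1,\dots,N)$ and put

$$\psi(U)=|x|^2-\operatorname{tr}(XUXU^{-1})=\tfrac12\sum_{j,l}(j-l)^2|U_{jl}|^2.$$

If $\psi(U)\le\varepsilon$, then $U$ is within $O(\sqrt\varepsilon)$ of the diagonal torus, on which $\chi_a=1$. Since $\chi_a$ is $O(aN)$-Lipschitz, there is $\varepsilon=1/\mathrm{poly}$ with $\operatorname{Re}\chi_a\ge1/2$ on $\{\psi\le\varepsilon\}$. The set $\{\psi\le\varepsilon/2\}$ contains a ball of radius $1/\mathrm{poly}$, so it has Haar measure $h\ge2^{-\mathrm{poly}}$. For a suitable $t=\mathrm{poly}$,

$$e^{-t|x|^2}\operatorname{Re}K_a(x,tx)\ge\tfrac h2e^{-t\varepsilon/2}-e^{-t\varepsilon}\ge2^{-\mathrm{poly}}.$$

The bound follows because $I_{a+1}(x,tx)\le e^{t|x|^2}$. ∎

## 4. Scattering in the reduced system

Fix a nonconstant $x\in\mathbb R^N$, possibly with repeated entries, and let $\mathcal O=S_Nx$. For $u\in\mathcal O$, let $\mathcal P(u)$ be the set of pairs $p=(j,l)$ with $j<l$ and $u_j\ne u_l$. Put

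$$u^p=s_{jl}u,\qquad \ell_{u,p}(z)=(u_j-u_l)(z_j-z_l)=(u-u^p)\cdot z,\qquad\gamma=\theta\,|\mathcal P(u)|.$$

The number $\gamma$ does not depend on $u$.

Let $f_u(z)=E(u,z)$ and $f=(f_u)_{u\in\mathcal O}$. By (F3), $I_\theta(x,z)$ is the mean of the entries of $f(z)$. Where the $z_j$ are distinct, (F1) gives the first-order form of the reduced system:

$$df_u=f_u\,d(u\cdot z)-\theta\sum_{p\in\mathcal P(u)}(f_u-f_{u^p})\frac{d\ell_{u,p}}{\ell_{u,p}}.\tag{5}$$

Along a ray, $g(t)=t^\gamma f(tz)$ therefore satisfies

$$g'=\Big(\Lambda_z+\frac\Omega t\Big)g,\qquad \Lambda_z=\operatorname{diag}(u\cdot z),\qquad(\Omega g)_u=\theta\sum_{p\in\mathcal P(u)}g_{u^p}.\tag{6}$$

The matrix $\Omega$ only connects indices at which $\Lambda_z$ has different entries.

For real $y_1<\dots<y_N$, define

$$q=e^{i\pi\theta},\qquad \operatorname{inv}(u)=\#\{j<l:u_j>u_l\},\qquad \alpha(u)=q^{\operatorname{inv}(u)}\prod_{\substack{j<l\\u_j=u_l}}(y_l-y_j)^\theta.$$

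The phase $q$ is the familiar exchange phase of Calogero particles [21]. For $x$ with distinct entries, the existence of the limits below is due to Rösler and de Jeu [23]. We need their relative values, and we need repeated entries.

**Lemma 5.** *For every $u\in\mathcal O$, the limit*

$$c_u=\lim_{t\to\infty}t^\gamma e^{-it\,u\cdot y}f_u(ity)$$

*exists, and $c_u=\Gamma\alpha(u)$ with $\Gamma$ independent of $u$.*

**Proof.** Fix $u$ and write $\ell_p=\ell_{u,p}$. Let $\mathcal D$ be the set of $z\in\mathbb C^N$ with distinct entries and with $\operatorname{Re}\ell_p(z)\ge0$ for all $p\in\mathcal P(u)$. It is a convex cone with nonempty interior, with finitely many complex hyperplanes removed. Hence any two of its points are joined by a polygonal path in $\mathcal D$. It contains $iy$. Using principal powers, put

$$\Pi(z)=e^{-u\cdot z}\prod_p\ell_p(z)^\theta.$$

*Step 1: for compact $Z\subset\mathcal D$, the vector $\Pi f$ is bounded on $\{tz:t\ge1,\ z\in Z\}$.*

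Let $\Lambda=\Lambda_z-u\cdot z$. Its entries have nonpositive real parts, by the rearrangement inequality. The equation $[\Lambda,H]=-\Omega$ has a solution $H$ with the same support as $\Omega$, and $H$ is bounded for $z\in Z$. For large $t$, substitute $e^{-tu\cdot z}g=(1+H/t)\tilde g$ in (6). This gives

$$\tilde g'=\big(\Lambda+O(t^{-2})\big)\tilde g,$$

uniformly on $Z$. Thus $(|\tilde g|^2)'\le O(t^{-2})|\tilde g|^2$, and $\tilde g$ is uniformly bounded.

*Step 2: the limit is the same on all rays.*

On the same set, (5) and Step 1 give

$$d(\Pi f_u)=\theta\,\Pi\sum_pf_{u^p}\frac{d\ell_p}{\ell_p},\qquad d\Big(\frac{\Pi f_{u^p}}{\ell_p}\Big)=-\Pi f_{u^p}\frac{d\ell_p}{\ell_p}+O\Big(\frac{|dz|}{|z|^2}\Big).$$

Hence

$$\Psi=\Pi\Big(f_u+\theta\sum_p\frac{f_{u^p}}{\ell_p}\Big)$$

satisfies $d\Psi=O(|dz|/|z|^2)$. So $\Psi(tz)$ converges as $t\to\infty$. Taking $Z$ to be a path from $z$ to $z'$ gives $\Psi(tz)-\Psi(tz')=O(1/t)$. Also $\Psi-\Pi f_u=O(1/|z|)$. Therefore $\Pi f_u$ has the same limit $C$ along every ray in $\mathcal D$. Since $E(wu,wz)=E(u,z)$, the number $C$ is independent of $u$.

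*Step 3: evaluation at $z=iy$.*

Exactly $\operatorname{inv}(u)$ of the numbers $\ell_p(y)$ are negative. Hence

$$c_u=C\prod_p\big(i\ell_p(y)\big)^{-\theta}=\frac{Ce^{-i\pi\gamma/2}}{\Delta(y)^\theta\prod_{(j,l)\in\mathcal P(u)}|u_j-u_l|^\theta}\;\alpha(u).$$

The fraction does not depend on $u$. ∎

The system (6) has exponentially large dimension, so we need error bounds that do not involve the dimension. From now on $\|\cdot\|$ is the maximum norm on vectors and the maximum absolute row sum on matrices. Thus $\|\Omega\|=\gamma$.

**Lemma 6.** *Suppose also that $x$ and $y$ are integer vectors. Put $\Lambda=\Lambda_y$, $g(t)=t^\gamma f(ity)$ and $c=(c_u)$. There are matrices $H_0=1,H_1,H_2,\dots$ such that, for every $K\ge1$ and $R=(K+\gamma)^3$,*

$$\Big\|g(t)-\sum_{k<K}t^{-k}H_ke^{it\Lambda}c\Big\|\le4(R/t)^K\|c\|\qquad(t\ge4R).\tag{7}$$

*Moreover $2^{-\mathrm{poly}}\le|\Gamma|\le\|c\|\le2^{\mathrm{poly}}$.*

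**Proof.** For a matrix $B$, let $B^\circ$ retain only the entries $(u,u')$ with $u\cdot y=u'\cdot y$. Then $\|B^\circ\|\le\|B\|$ and $\Omega^\circ=0$.

We construct the $H_k$ so that

$$\big((k+\Omega)H_k\big)^\circ=0,\qquad i[\Lambda,H_{k+1}]=-(k+\Omega)H_k.$$

The first condition holds for $k=0$. Given it for $k$, there is a unique $B$ with $B^\circ=0$ and $i[\Lambda,B]=-(k+\Omega)H_k$. Since $\Lambda$ has integer entries, $\|B\|\le(k+\gamma)\|H_k\|$. Set

$$H_{k+1}=B-\frac{(\Omega B)^\circ}{k+1}.$$

The second condition then holds. The first holds for $k+1$ because $\Omega^\circ=0$.

We have $\|H_{k+1}\|\le(1+\gamma)(k+\gamma)\|H_k\|$. Hence $\|H_k\|\le (K+\gamma)^{2k}\le R^k$ for $k\le K$, and $\|(K+\Omega)H_K\|\le R^K$.

Let $H(t)=\sum_{k\le K}t^{-k}H_k$. For $t\ge4R$ we have $\|H-1\|\le1/3$, so we may write $g=He^{it\Lambda}\tilde c(t)$. Lemma 5 gives $\tilde c(t)\to c$. Substituting in (6) and using the recursion gives

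$$He^{it\Lambda}\tilde c\,'=t^{-K-1}(K+\Omega)H_Ke^{it\Lambda}\tilde c.$$

Thus $\|\tilde c\,'\|\le\frac32R^Kt^{-K-1}\|\tilde c\|$. Grönwall's inequality on $[t,\infty)$ yields

$$\|\tilde c(t)-c\|\le\big(e^{\frac32(R/t)^K}-1\big)\|c\|\le2(R/t)^K\|c\|.$$

Multiplying by $He^{it\Lambda}$ and dropping the term $k=K$ gives (7), since $\frac43\cdot2+1<4$.

For the last claim, take $K=1$ and $t_+=8(1+\gamma)^3$ in (7). This gives

$$\tfrac23\|g(t_+)\|\le\|c\|\le2\|g(t_+)\|.$$

By (F2), $\|g(t_+)\|\le t_+^\gamma$. At $t_-=1/(2|x||y|)$, (F2) also gives $\|g(t_-)\|\ge t_-^\gamma/2$. Grönwall's inequality for $e^{-it\Lambda}g$ gives $\|g(t_+)\|\ge(t_-/t_+)^\gamma\|g(t_-)\|$. Since $\gamma\le\theta N^2$, we get $2^{-\mathrm{poly}}\le\|c\|\le2^{\mathrm{poly}}$. The bounds on $\Gamma$ follow from $1\le|\alpha(u)|\le2^{\mathrm{poly}}$. ∎

## 5. Recovering the amplitudes from moments

We use Richardson extrapolation in the following form.

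**Lemma 7.** *Let $T>0$, $0\le t_0\le T$, and $t_k=t_0+kT$ for $1\le k\le K$. Every polynomial $F$ of degree less than $K$ satisfies*

$$F(0)=\sum_{k=1}^K\omega_kF(1/t_k),\qquad\omega_k=\prod_{\substack{1\le j\le K\\ j\ne k}}\frac{t_k}{t_k-t_j},\qquad\sum_k|\omega_k|\le8^K.$$

**Proof.** The identity is Lagrange interpolation. We have $|\omega_k|\le(K+1)^{K-1}/((k-1)!(K-k)!)$. The sum is therefore at most

$$\frac{2^{K-1}(K+1)^{K-1}}{(K-1)!}\le2^{K-1}e^{K+1}\le8^K.\qquad∎$$

**Proposition 8.** *Let $x,y$ be positive integer vectors given in unary, with $x$ nonconstant and $y$ strictly increasing. With an oracle for problem (b), all coefficients of*

$$A_{x,y}(\zeta)=\sum_{u\in S_Nx}\alpha(u)\,\zeta^{u\cdot y}$$

*can be computed in polynomial time.*

**Proof.** Since $|m_d|\le(|x||y|)^d$, the Taylor series computes $I_\theta(x,ity)$ in polynomial time whenever $t$ is polynomially bounded.

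Let $D=\max_u u\cdot y$, which is polynomially bounded. Fix $t_0=2\pi j/(D+1)$ with $0\le j\le D$. Given $K$, choose a polynomially bounded $T\in2\pi\mathbb Z$ with $T\ge16(K+\gamma)^3$.

At all the points $t_k=t_0+kT$, the matrix $e^{it_k\Lambda}$ equals $e^{it_0\Lambda}$. Take the mean of the entries in (7). This shows that $t_k^\gamma I_\theta(x,it_ky)$ is within $4\cdot16^{-K}\|c\|$ of $F(1/t_k)$, where $F$ is a polynomial of degree less than $K$ with

$$F(0)=\Gamma'A_{x,y}(e^{it_0}),\qquad\Gamma'=\Gamma/|\mathcal O|.$$

Lemma 7 recovers $F(0)$ with error at most $4\cdot2^{-K}\|c\|$. Since $\|c\|\le2^{\mathrm{poly}}$, a polynomial value of $K$ gives any required polynomial number of bits. The matrices $H_k$ are never computed.

A discrete Fourier transform in $j$ now gives the coefficients of $\Gamma'A_{x,y}$. The increasing rearrangement $u^*$ of $x$ is the unique maximizer of $u\cdot y$. So the leading coefficient is $\Gamma'\alpha(u^*)$, and $\alpha(u^*)\ge1$ is explicit. This determines $\Gamma'$. We may divide by it because $|\Gamma'|\ge2^{-\mathrm{poly}}$. ∎

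## 6. Encoding a sparse graph in the eigenvalues

Fix a finite set of *types*, and an efficient complex weight for each ordered pair of types. A *board* consists of:

* rows $1,\dots,n$, where $n\ge2$, each with capacity 1 or 2, the capacities summing to $N$;
* columns $1,\dots,N$, with positive integer positions $Y_1<\dots<Y_N$ given in unary;
* for each row, a set of at most four *allowed* columns;
* a type for each row and column, which determines a weight $w(i,j)$ for row $i$ and column $j$.

An *assignment* is a map $\phi$ from columns to rows whose fibre sizes are the capacities. It is *admissible* if every column $j$ is allowed for the row $\phi(j)$. Put $\operatorname{inv}(\phi)=\#\{j<l:\phi(j)>\phi(l)\}$, and define

$$Z(Y)=\sum_{\phi\text{ admissible}}q^{\operatorname{inv}(\phi)}\prod_{\substack{j<l\\\phi(j)=\phi(l)}}(Y_l-Y_j)^\theta\prod_jw(\phi(j),j).\tag{8}$$

**Proposition 9.** *With an oracle for problem (b), $Z(Y)$ can be computed in polynomial time.*

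**Proof.** For each row $i$, let $\pi_i(t)=\prod_{j\text{ allowed for }i}(t-j)^2$. Its degree is at most 8. An assignment $\phi$ is admissible exactly when $\sum_j\pi_{\phi(j)}(j)=0$.

Let $\mathbf r_i$ list the nine coefficients of $\pi_i$ in increasing degree, followed by the indicator vector of the type of row $i$. Let $\mathbf c_j$ list $1,j,\dots,j^8$, followed by the indicator vector of the type of column $j$. These vectors have a constant length $D$. The matrix

$$S(\phi)=\sum_j\mathbf r_{\phi(j)}\mathbf c_j^{\mathsf T}$$

has polynomially bounded integer entries. The trace of its upper left $9\times9$ block is $\sum_j\pi_{\phi(j)}(j)$. Its lower right block counts how often each pair of types is used. So $S(\phi)$ determines both admissibility and $\prod_jw(\phi(j),j)$.

Choose an odd $B=\mathrm{poly}(N)$ that exceeds twice the absolute value of every entry of every $\mathbf r_i$, $\mathbf c_j$ and $S(\phi)$. Put

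$$M=B^{D^2},\qquad\xi_i=\sum_{s=0}^{D-1}\mathbf r_{i,s}B^s,\qquad\eta_j=\sum_{s=0}^{D-1}\mathbf c_{j,s}B^{Ds}.$$

Then $M$ is polynomially bounded and $|\xi_i|,|\eta_j|<M/2$. The balanced base-$B$ digits of $\sum_j\xi_{\phi(j)}\eta_j$ are the entries of $S(\phi)$. Hence the residue of this sum modulo $M$ determines $S(\phi)$.

Let $x$ list the numbers $Mi+\xi_i$, each repeated according to the capacity of row $i$. Let $y=LY+\eta$, where $L$ is a polynomially bounded positive multiple of $M$. The sequences $Mi+\xi_i$ and $y_j$ are positive and strictly increasing. Assignments correspond bijectively to vectors $u\in S_Nx$, and under this bijection

$$\operatorname{inv}(u)=\operatorname{inv}(\phi),\qquad u\cdot y\equiv\sum_j\xi_{\phi(j)}\eta_j\pmod M.$$

Compute $A_{x,y}$ by Proposition 8, and decode each exponent modulo $M$. Keep an exponent if it passes the admissibility test and its type counts are nonnegative with sum $N$. Multiply each retained coefficient by the corresponding product of weights, and add. The result is

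$$Z(LY+\eta)=L^{\theta n_2}Z(Y+\eta/L),$$

where $n_2$ is the number of rows of capacity 2.

It remains to remove the perturbation $\eta/L$. The function $\varepsilon\mapsto Z(Y+\varepsilon\eta)$ is holomorphic on $|\varepsilon|\le1/(2M)$, and is bounded there by some $Z_*\le2^{\mathrm{poly}}$. For $|\varepsilon|\le1/(64M)$, its Taylor polynomial of degree $K-1$ has error at most $2\cdot32^{-K}Z_*$. Use $L=64Mk$ for $k=1,\dots,K$, and apply Lemma 7 with $t_0=0$. This gives $Z(Y)$ within $2\cdot4^{-K}Z_*$. ∎

## 7. Counting independent sets

We construct a board that carries one bit for each vertex of a graph. Each bit travels on two parallel rails, as in the dual-rail encoding of linear optics [1, 17]. Unwanted terms cancel in pairs that differ by one inversion; a cancellation of this kind also appears in [27]. Because our interaction comes from a row of capacity 2, it works even when $q=-1$, provided $\theta\neq1$.

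For an integer $r\ge2$, put

$$\nu=r^{2\theta}-(r^2-1)^\theta>0,\qquad\tau=\frac{r^{2\theta}+q^{-1}(r^2-1)^\theta}{\nu^2}.\tag{9}$$

For $\theta=1$ we have $\tau=1$ for every $r$. The next lemma is the only place where we use $\theta\ne1$.

**Lemma 10.** *If $\theta>0$ and $\theta\ne1$, there is an integer $r\ge2$ with $|\tau|\notin\{0,1\}$.*

**Proof.** The two terms of the numerator have different moduli, so $\tau\neq0$. As $r\to\infty$, we have $\nu\sim\theta r^{2\theta-2}$ and

$$\tau=\theta^{-2}r^{4-2\theta}\big(1+q^{-1}+o(1)\big).$$

If $\theta<2$ and $\theta\ne1$, then $q\ne-1$ and $|\tau|\to\infty$. If $\theta=2$, then $\tau\to1/2$. If $\theta>2$, then $\tau\to0$. ∎

Fix such an $r$. For the classical groups $r=2$ works: it gives $\tau=(2-i\sqrt3)/(2-\sqrt3)^2$ for $\beta=1$ and $\tau=25/49$ for $\beta=4$.

**Proposition 11.** *Let $\mathcal G$ be a loopless multigraph with vertex set $V$, with $m\geq1$ edges and no isolated vertex. In polynomial time one can construct a board and an integer $\kappa$ such that*

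$$Z(Y)=2^{m\theta}q^{\kappa}\sum_{J\subseteq V}\tau^{e(J)},$$

*where $e(J)$ is the number of edges with both ends in $J$. The types and their weights depend only on $\theta$ and $r$.*

**Proof.** Number the vertices $1,\dots,|V|$ and the edges $1,\dots,m$. Call the two ends of edge $e$ the *ports* $(e,1)$ and $(e,2)$. Order the ports at each vertex by edge number.

*Rows and columns.* Edge $e$ has a block with the following rows and columns, in this order:

$$\text{rows: }\ \mathsf D_e,\ \mathsf b_{e1},\ \bar{\mathsf b}_{e1},\ \mathsf b_{e2},\ \bar{\mathsf b}_{e2};\qquad\text{columns: }\ \mathsf a_{e1},\ \bar{\mathsf a}_{e1},\ \mathsf a_{e2},\ \bar{\mathsf a}_{e2},\ \mathsf c_{e1},\ \mathsf c_{e2}.$$

The column positions are $e(2r+3)$ plus $0,1,2,3,2r,2r+2$ respectively. The blocks are ordered by $e$.

Each vertex $v$ also has a source row $\mathsf s_v$, placed before all blocks, and a sink column $\mathsf t_v$ at position $(m+1)(2r+3)+v$. The rows $\mathsf D_e$ have capacity 2, and all other rows have capacity 1. The total capacity and the number of columns are both $6m+|V|$.

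*Allowed pairs.* Inside block $e$:

* $\mathsf D_e$ may take $\mathsf a_{e1},\mathsf a_{e2},\mathsf c_{e1},\mathsf c_{e2}$;
* $\mathsf b_{ej}$ may take $\mathsf c_{ek}$, with weight $h_{jk}$;
* $\bar{\mathsf b}_{ej}$ may take $\bar{\mathsf a}_{ej}$.

Along the ports of a vertex $v$:

* if $p$ is the first port, $\mathsf s_v$ may take $\mathsf a_p$ or $\bar{\mathsf a}_p$;
* if $p'$ is the next port after $p$, then $\mathsf b_p$ may take $\mathsf a_{p'}$ and $\bar{\mathsf b}_p$ may take $\bar{\mathsf a}_{p'}$;
* if $p$ is the last port, $\mathsf b_p$ and $\bar{\mathsf b}_p$ may each take $\mathsf t_v$.

All weights are 1 except for

$$(h_{jk})=\frac q\nu\begin{pmatrix}-(r-1)^\theta&q\,r^\theta\\ r^\theta&-q\,(r+1)^\theta\end{pmatrix}.$$

Each row has at most four allowed columns. The type of a row or column is its symbol with the edge or vertex label removed.

*Summing over the $\mathsf c$-columns.* Consider an admissible assignment and a block $e$. Let $A$ be the set of $i$ such that $\mathsf D_e$ takes $\mathsf a_{ei}$. Let $B$ be the set of $j$ such that $\mathsf b_{ej}$ takes a $\mathsf c$-column. The row $\mathsf D_e$ takes $2-|A|$ of the $\mathsf c$-columns, so $|A|=|B|$.

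Call an assignment *sorted* if $\phi(\mathsf c_{e1})\le\phi(\mathsf c_{e2})$ for every $e$. If these two rows differ, exchanging them preserves admissibility. Starting from the sorted order, the exchange adds exactly one inversion, because the two columns are adjacent.

We may therefore sum (8) over sorted assignments only, giving each the weight $q^{\operatorname{inv}(\phi)}\prod_e2^\theta W(A,B)$, where

$$\begin{aligned}W(\emptyset,\emptyset)&=1,\\ W(\{1\},\{j\})&=r^\theta h_{j2}+q(r+1)^\theta h_{j1},\\ W(\{2\},\{j\})&=(r-1)^\theta h_{j2}+q\,r^\theta h_{j1},\\ W(\{1,2\},\{1,2\})&=h_{11}h_{22}+q\,h_{12}h_{21}.\end{aligned}$$

Substituting the $h_{jk}$ gives

$$W(\{i\},\{j\})=q^2\delta_{ij},\qquad W(\{1,2\},\{1,2\})=q^4\tau.\tag{10}$$

So only assignments with $A=B$ in every block contribute.

*The contributing assignments.* Call port $(e,i)$ *active* if $i\in A=B$. Let $p,p'$ be consecutive ports of a vertex. Then $p$ is inactive exactly when $\mathsf b_p$ takes $\mathsf a_{p'}$, and this happens exactly when $p'$ is inactive. Hence all ports of a vertex have the same state.

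Starting from the source row, the remaining choices are forced:

* At an active port $p$, the column $\bar{\mathsf a}_p$ is taken by the previous port or the source. The row $\bar{\mathsf b}_p$ takes a column of the next port or the sink.
* At an inactive port $p$, the column $\mathsf a_p$ is taken by the previous port or the source. The row $\bar{\mathsf b}_p$ takes $\bar{\mathsf a}_p$, and $\mathsf b_p$ takes a column of the next port or the sink.

Conversely, these rules give an admissible assignment for every choice of vertex states. So there is exactly one contributing sorted assignment $\phi_J$ for each set $J\subseteq V$ of active vertices.

*Counting inversions.* Call a pair $(\phi_J(j),j)$ *internal* if its row and column lie in the same block. Otherwise call it a *link*. Every block has four internal pairs, two incoming links and two outgoing links.

Each link runs from a fixed row set, $\{\mathsf s_v\}$ or $\{\mathsf b_p,\bar{\mathsf b}_p\}$, to a fixed column set, $\{\mathsf a_{p'},\bar{\mathsf a}_{p'}\}$ or $\{\mathsf t_v\}$. These sets are disjoint intervals, and each is used by exactly one link. So inversions between links do not depend on $J$.

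Internal pairs of different blocks form no inversions. A link with neither end in block $e$ forms four inversions with the internal pairs of that block if it passes over the block, and none otherwise. This count does not depend on $J$ either.

It remains to count, for each block, the inversions among its internal pairs and between those pairs and its four links. Number the rows of the block $1,\dots,5$, and write $0$ for any earlier row. List the rows assigned to the six columns, followed by the rows of the two outgoing links in increasing order. The required count is the number of inversions of this word.

| Active ports | Word | Inversions |
|---|---|---|
| none | 0 3 0 5 1 1 2 4 | 8 |
| port 1 | 1 0 0 5 1 2 3 4 | 6 |
| port 2 | 0 3 1 0 1 4 2 5 | 6 |
| both | 1 0 1 0 2 4 3 5 | 4 |

Put $\kappa=\operatorname{inv}(\phi_\emptyset)$. Then $\operatorname{inv}(\phi_J)$ equals $\kappa$ minus twice the number of active ports. This cancels the powers of $q$ in (10), and leaves one factor $\tau$ for each edge with both ends in $J$. ∎

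## 8. Proofs of the main results

### Proof of Theorem 1

Assume first that $\theta\ne1$.

**(b)** Take a graph with $m\geq1$ edges. We may assume it has no isolated vertices, since each one just doubles the number of independent sets. Put $F(s)=\sum_{J\subseteq V}s^{e(J)}$. This polynomial has degree at most $m$, and its constant term is the number of independent sets.

Replace every edge by $k$ parallel edges. Propositions 9 and 11 then compute $F(\tau^k)$, for $k=1,\dots,m+1$, in polynomial time with an oracle for (b). Since $|\tau|\notin\{0,1\}$, these nodes have size at most $2^{O(m)}$ and mutual distances at least $2^{-O(m)}$. Lagrange interpolation therefore gives $F(0)$ within $1/4$, and rounding gives it exactly. By (F6), problem (b) is #P-hard.

**(a)** We reduce (b) to (a). Let $L$ be the largest entry of $x$ and $y$, and put $\psi(s)=I_\theta(x/L,sy/L)$. Then $\psi^{(d)}(0)=L^{-2d}m_d(x,y)$. By (F2), $|\psi^{(d+1)}|\le N^{d+1}e^N$ on $[0,1]$.

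The $d$-th forward difference quotient with step $h\le1/d$ is therefore within $dhN^{d+1}e^N$ of $\psi^{(d)}(0)$. It magnifies evaluation errors by at most $(2/h)^d$. Taking $h=2^{-\mathrm{poly}}$ gives a polynomial-time reduction.

By (F2) and the symmetry in $x$ and $y$, all first partial derivatives of $I_\theta$ are bounded by $e^N$ on $[0,1]^{2N}$. So each query can be perturbed by $2^{-\mathrm{poly}}$ to have distinct entries.

**(c)** We reduce (b) to (c). Arrange $y$ in decreasing order, and take $\lambda=ky$ for $k=1,\dots,d+1$. Recover the polynomial $P_\lambda(1+sx_1,\dots,1+sx_N)$ in $s$ from its values at $s=0,1,\dots,|\lambda|$. Divide it by $P_\lambda(1,\dots,1)\ge1$. By (F5), the coefficient of $s^d$ is then

$$\sum_{|\mu|=d}\frac{P_\mu^*(ky)\,Q_\mu(x)}{(N\theta)_\mu}.$$

This is a polynomial in $k$ of degree at most $d$. By (2), its coefficient of $k^d$ is $m_d(x,y)/d!$. A second interpolation recovers that coefficient.

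**The case $\theta=1$.** For rational $x,y$ with distinct entries, (3) expresses $m_d$ through the coefficient of $t^{d+\binom N2}$ in $\det(e^{tx_jy_l})$. This coefficient can be computed in polynomial time using truncated power series.

Repeated entries are handled by interpolating the polynomial $s\mapsto m_d(x+sv,y+sv)$ with $v=(1,\dots,N)$. Truncating the Taylor series then solves (a). The Jacobi–Trudi determinant [18] solves (c). ∎

### Proof of Corollary 2

Entries that can be computed in polynomial time have size at most $2^{\mathrm{poly}}$. On such matrices, determinants and Pfaffians are $2^{\mathrm{poly}}$-Lipschitz. They can be evaluated in polynomial time on rational approximations of the entries. The assumed formula would therefore solve problem (a) in polynomial time. ∎

### Proof of Corollary 3

Let $v=(1,\dots,N)/N$. For $0<\varepsilon\le 1/N$, Proposition 4 and (F2) give

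$$\frac{K_a(v,\varepsilon v)}{\Delta(v)^a\Delta(\varepsilon v)^a}=c_{N,a}\big(1+O(N\varepsilon)\big).$$

Also $|c_{N,a}|\le e^N\Delta(v)^{-2a}\le2^{\mathrm{poly}}$, because $|K_a(v,v)|\le e^N$ and $I_{a+1}(v,v)\ge1$. Taking $\varepsilon=2^{-\mathrm{poly}}$, an oracle for $K_a$ computes $c_{N,a}$.

Since $|c_{N,a}|\ge2^{-\mathrm{poly}}$, the oracle then computes $I_{a+1}(x,y)$ whenever $x$ and $y$ have distinct rational entries. Theorem 1(a) applies with $\theta=a+1\ne1$. ∎
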